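\documentclass[aps,reprint,letterpaper,onecolumn,floatfix]{revtex4-2}

\usepackage{bm}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bG}{\bm{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ppl}{\mathbb{P}_{\mathrm{pl}}}
\newcommand{\Prd}{\mathbb{P}_{\mathrm{rd}}}
\newcommand{\Erd}{\mathbb{E}_{\mathrm{rd}}}
\newcommand{\ksat}{\kappa_{\mathrm{SAT}}}

\begin{document}

\begin{center}{\Large \textbf{
On the Local Entropy of the Symmetric Binary Perceptron:\\[2pt] A Short Unconditional Proof}}\end{center}
\begin{center}
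Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
We count the solutions of the symmetric binary perceptron with margin $\kappa$ that lie at a given Hamming distance from a typical solution with a stricter margin $\kappa_0$. Barbier, El Alaoui, Krzakala and Zdeborov\'a showed that at small constraint density $\alpha$ this local entropy agrees with its annealed value in a planted model, assuming exponential concentration of a truncated log-partition function. We give an elementary proof which needs no such assumption. It rests on two observations: i) after the constraints are tightened so that they no longer involve the planted direction, the number of solutions at a given distance has a small relative variance, and ii) a similar variance bound for the number of reference solutions carries this conclusion over to the original model. The proof covers every $0<\kappa_0\le\kappa$, including $\kappa_0$ at or below the satisfiability threshold, and bounds the error by $O\big(\sqrt{\alpha\log(1/\kappa)}\big)$.
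\end{quote}

\section{Introduction}

\subsection{Background and Motivation}

Fix a constraint density $\alpha>0$, put $M=\lfloor\alpha N\rfloor$, and let $\bG$ be the matrix with independent standard Gaussian rows $\bg_1,\dots,\bg_M\in\R^N$. The symmetric binary perceptron (SBP) of Aubin, Perkins and Zdeborov\'a~\cite{APZ} with margin $\kappa>0$ has the solution set
\begin{equation}
S(\bG,\kappa)=\Big\{\bx\in\{-1,+1\}^N \,:\, |\langle\bg_a,\bx\rangle|\le\kappa\sqrt N~~\text{for all } a\le M\Big\}\,.
\end{equation}
Its expected size is $2^Np(\kappa)^M$, where
\begin{equation}
p(t)=\P\big(|\xi|\le t\big)\,,\qquad \xi\sim N(0,1)\,,
\end{equation}
and the satisfiability threshold is the margin $\ksat(\alpha)$ for which $p(\ksat)^\alpha=1/2$~\cite{APZ,PX,ALS1}.

Above this threshold, almost every solution is at a distance linear in $N$ from all the others. This was proved by Perkins and Xu~\cite{PX} and by Abbe, Li and Sly~\cite{ALS1}, and was recently extended to general perceptron models by Gong and Li~\cite{GL}. Efficient algorithms nevertheless succeed when $\alpha$ is small compared to $\kappa^2$; see~\cite{ALS2,GKPX}. Baldassi et al.~\cite{BILSZ,BDLZ} attribute such successes to rare dense regions of solutions. They detect these regions through the \emph{local entropy}, the normalized logarithm of the number of solutions at a given distance from a reference point.

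Barbier, El Alaoui, Krzakala and Zdeborov\'a~\cite{BEKZ} took as reference point a typical solution at a stricter margin $\kappa_0$. Their main theorem \cite[Theorem~1]{BEKZ} identifies the local entropy in the limit $\alpha\to0$, and we are not aware of any proof of it other than theirs. That proof starts from a variational formula for a second moment in a planted model. This moment exceeds the squared first moment by an exponential factor, which is bounded through a monotonicity computation valid for $\kappa^2\ge\kappa_0^2/(1-\kappa_0^2)$. The Paley--Zygmund inequality then gives a lower bound on the entropy, but only with exponentially small probability. To amplify this probability, the authors assume that the truncated log-partition function concentrates exponentially \cite[Assumption~1]{BEKZ}. Finally, they return to the original model using the same assumption and the concentration theorem of~\cite{PX}, which applies to $\kappa_0>\ksat(\alpha)$.

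\subsection{Summary of our results}

\paragraph{The local entropy without a concentration assumption:}
We prove the theorem of~\cite{BEKZ} unconditionally, for all $0<\kappa_0\le\kappa$ and with a rate of convergence. This includes the case $\kappa_0=\ksat(\alpha)$, on which much of the discussion in~\cite{BEKZ} is focused. The four steps above are replaced by two applications of Chebyshev's inequality.

\paragraph{The idea of the proof:}
Write a point $\by$ at overlap $m$ with the reference solution $\bx_0$ as $\by=m\bx_0+\by^\perp$. Each constraint confines $\langle\bg_a,\by^\perp\rangle$ to an interval which is slightly off-center, and this shift is what spoils the second moment. We shrink the interval to a centered one. The cost in entropy is $O(\alpha)$, the resulting count does not feel the planting, and its relative variance tends to zero with $\alpha$. No amplification is then needed. The same computation, applied to the whole cube, shows that an event which is unlikely in the planted model is also unlikely in the original one.

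\paragraph{Relation to earlier work:}
Passing to a symmetric subfamily of solutions in order to rescue a second moment is an idea of Achlioptas and Moore~\cite{AM}. The transfer from a planted model follows the scheme of Achlioptas and Coja-Oghlan~\cite{AC}, which is also used in~\cite{PX,BEKZ}. Our Lemma~\ref{lem:cube} is a crude, small-$\alpha$ form of known estimates. The second moment of the SBP was analyzed in~\cite{APZ,ALS1}, and up to the threshold by Altschuler~\cite{Alt}. Turner, Meka and Rigollet~\cite{TMR} showed that the second moment method succeeds with high probability when $M=o(N)$. The bound $e^{-c\sqrt{Nd}}$ that we use for pairs at a small distance $d$ is the usual mechanism behind the isolation of solutions~\cite{PX,ALS1,GL}. We prove what we need of these estimates directly.

\subsection{Organization of the paper and the level of rigour}

Theorem~\ref{thm:main} is stated in Section~\ref{sec:def}. Section~\ref{sec:planted} compares the planted and the original model. The moment bounds and the proof of Theorem~\ref{thm:main} occupy Section~\ref{sec:moments}, and Section~\ref{sec:conclusion} discusses the scope of the result. All proofs are rigorous and use no earlier result on the perceptron. Apart from elementary facts, the only input is Hoeffding's inequality for sampling without replacement, recalled in Eq.~\eqref{eq:hoeffding}.

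\section{Definitions and main theorem}
\label{sec:def}

We use the definitions of~\cite{BEKZ}, with the distance $Nr$ rounded to an integer. Let $0<\kappa_0\le\kappa$, $m\in(-1,1)$, $r=(1-m)/2$ and $k=\lfloor Nr\rfloor$. With $d_H$ denoting the Hamming distance, set
\begin{equation}
Z(\bx_0,\kappa,r)=\big|\big\{\by\in S(\bG,\kappa)\,:\,d_H(\bx_0,\by)=k\big\}\big|\,.
\end{equation}
Let $\Prd$ be the law of $(\bG,\bx_0)$ when $\bG$ is conditioned on $S(\bG,\kappa_0)\neq\emptyset$, an event of positive probability, and $\bx_0$ is then drawn uniformly from $S(\bG,\kappa_0)$. For $\delta>0$, the truncated local entropy is
\begin{equation}
\phi_{N,\delta}(r)=\Erd\Big[\max\Big\{\frac1N\log Z(\bx_0,\kappa,r)\,,\,\delta\Big\}\Big]\,.
\end{equation}
The limiting formula involves the two functions
\begin{equation}
h(m)=-r\log r-(1-r)\log(1-r)\,,\qquad
\varphi_1(m)=\E\log\P\Big(\big|m\xi_0+\sqrt{1-m^2}\,\xi\big|\le\kappa\,\Big|\,\xi_0\Big)\,.
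\end{equation}
Here $\xi_0$ is a standard Gaussian variable conditioned on $|\xi_0|\le\kappa_0$, and $\xi\sim N(0,1)$ is independent of it.

\begin{theorem}\label{thm:main}
For every $m\in(-1,1)$ there is a constant $C_m$ such that, for $r=(1-m)/2$ and all $\alpha>0$, $\delta>0$ and $0<\kappa_0\le\kappa\le1/2$,
\begin{equation}\label{eq:main}
\limsup_{N\to\infty}\Big|\phi_{N,\delta}(r)-\max\big\{h(m)+\alpha\varphi_1(m)\,,\,\delta\big\}\Big|\le C_m\sqrt{\alpha\log(1/\kappa)}\,.
\end{equation}
In particular, if $\kappa=\kappa(\alpha)\to0$ and $\alpha\log(1/\kappa)\to0$ as $\alpha\to0$, then for any choice of $\kappa_0(\alpha)\in(0,\kappa]$,
\begin{equation}\label{eq:limit}
\lim_{\delta\to0}\,\limsup_{\alpha\to0}\,\limsup_{N\to\infty}\Big|\phi_{N,\delta}(r)-\max\big\{h(m)+\alpha\varphi_1(m)\,,\,\delta\big\}\Big|=0\,.
\end{equation}
\end{theorem}

\begin{remark}
Eq.~\eqref{eq:limit} is the conclusion of \cite[Theorem~1]{BEKZ}. Since the bound~\eqref{eq:main} is uniform in $\delta$, the outer limit is not needed.
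\end{remark}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:moments}. We will use that $\binom Nk=e^{Nh(m)+o(N)}$, that $p$ is concave on $[0,\infty)$ with $p(0)=0$, and that $t/3\le p(t)\le t$ for $0\le t\le1$.

\section{The planted model and a substitute for contiguity}
\label{sec:planted}

Under the planted law $\Ppl$, the vector $\bx_0$ is uniform on $\{-1,+1\}^N$, and $\bG$ is then conditioned on $\bx_0\in S(\bG,\kappa_0)$. The symbols $\P$ and $\E$ refer to unconditioned Gaussian $\bG$. Put
\begin{equation}
T=|S(\bG,\kappa_0)|\,,\qquad\Lambda=\E T=2^Np(\kappa_0)^M\,.
\end{equation}
For an event $A$ concerning the pair $(\bG,\bx_0)$, let $T_A$ be the number of $\bx\in S(\bG,\kappa_0)$ with $(\bG,\bx)\in A$. The definitions of the two laws read
\begin{equation}\label{eq:laws}
\Ppl(A)=\E T_A/\Lambda\,,\qquad\Prd(A)=\E\big[T_A/T\,\big|\,T>0\big]\,.
\end{equation}
To compare them we need one variance bound, which is proved at the end of Section~\ref{sec:moments}. Let $\alpha_0=10^{-7}$; we make no attempt to optimize constants.

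\begin{lemma}\label{lem:cube}
If $\alpha\le\alpha_0$, $0<\kappa_0\le1$ and $N$ is large enough, then $\E T^2\le(1+\sqrt\alpha)\Lambda^2+3\Lambda$.
\end{lemma}

\begin{lemma}\label{lem:transfer}
Under the same conditions, every event $A$ satisfies
\begin{equation}
\Prd(A)\le70\sqrt{\Ppl(A)}+20\sqrt\alpha\,.
\end{equation}
\end{lemma}

\begin{proof}
Write $\theta=\Ppl(A)$, so that $\E T_A=\theta\Lambda$. By Cauchy--Schwarz and Lemma~\ref{lem:cube},
\begin{equation}
\P(T>0)\ge\frac{\Lambda^2}{\E T^2}\ge\frac{\Lambda}{2\Lambda+3}\,.
\end{equation}
If $\Lambda\sqrt\theta\le1$, then Eq.~\eqref{eq:laws} gives $\Prd(A)\le\E T_A/\P(T>0)\le\theta(2\Lambda+3)\le5\sqrt\theta$.

Otherwise $1/\Lambda<\sqrt\theta\le1$, and hence $\P(T>0)\ge1/5$. When $T>0$ we have $T_A/T\le2T_A/\Lambda+\one\{T<\Lambda/2\}$. Chebyshev's inequality and Lemma~\ref{lem:cube} give $\P(T<\Lambda/2)\le4(\sqrt\alpha+3/\Lambda)$. Therefore
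\begin{equation*}
\Prd(A)\le5\big(2\theta+4\sqrt\alpha+12\sqrt\theta\big)\le70\sqrt\theta+20\sqrt\alpha\,.\qedhere
\end{equation*}
\end{proof}

\section{Moment estimates}
\label{sec:moments}

Both of our second moments concern a count of the following form. For a finite set $\cU$ of unit vectors in $\R^N$ and $0<t\le1$, let
\begin{equation}\label{eq:W}
W=\big|\big\{\bu\in\cU\,:\,|\langle\bg_a,\bu\rangle|\le t~~\text{for all } a\le M\big\}\big|\,.
\end{equation}
For $q\in[-1,1]$ we always write $s=\sqrt{1-q^2}$, and we define
\begin{equation}
\pi_t(q)=\P\big(|q\xi+s\xi'|\le t\,\big|\,|\xi|\le t\big)\,,
\end{equation}
where $\xi,\xi'$ are independent standard Gaussians. If $q$ is the inner product of two independent uniform elements of $\cU$, the independence of the rows gives
\begin{equation}\label{eq:moments}
\E W=|\cU|\,p(t)^M\,,\qquad\frac{\E W^2}{(\E W)^2}=\E\Big[\Big(\frac{\pi_t(q)}{p(t)}\Big)^M\Big]\,.
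\end{equation}
Among intervals of a given length, the centered one has the largest Gaussian measure. Conditioning on $\xi$ and using the concavity of $p$, we get $\pi_t(q)\le p(t/s)\le p(t)/s$ for $s>0$. Since also $\pi_t\le1$,
\begin{equation}\label{eq:pair}
\frac{\pi_t(q)}{p(t)}\le\frac1{\max\{s,p(t)\}}\,.
\end{equation}
The next lemma averages this bound over the overlap.

\begin{lemma}\label{lem:overlap}
Let $n>0$ and let $q$ be a $[-1,1]$-valued random variable with $\E e^{\lambda q}\le e^{\lambda^2/(2n)}$ for all $\lambda\in\R$. If $0<\varepsilon\le1/2$ and $\gamma:=4M\log(1/\varepsilon)/n\le1/2$, then
\begin{equation}
\E\big[\max\{s,\varepsilon\}^{-M}\big]\le1+\gamma\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $\max\{s,\varepsilon\}\ge\varepsilon^{2q^2}$. This is clear if $q^2\ge1/2$, and otherwise $s\ge1-q^2\ge4^{-q^2}\ge\varepsilon^{2q^2}$. Taking $\xi\sim N(0,1)$ independent of $q$, we conclude that
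\begin{equation*}
\E\big[\max\{s,\varepsilon\}^{-M}\big]\le\E e^{\gamma nq^2/2}=\E e^{\sqrt{\gamma n}\,\xi q}\le\E e^{\gamma\xi^2/2}=(1-\gamma)^{-1/2}\le1+\gamma\,.\qedhere
\end{equation*}
\end{proof}

We can now bound the local entropy from below in the planted model.

\begin{theorem}\label{thm:planted}
In the setting of Theorem~\ref{thm:main}, put $t=(1-|m|)\kappa/2$ and $\beta=\alpha\log(1/p(t))$, and let $A$ be the event that $Z(\bx_0,\kappa,r)<\frac12\binom Nk p(t)^M$. Then
\begin{equation}
\limsup_{N\to\infty}\Ppl(A)\le\frac{4\beta}{r(1-r)^2}\,.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that the right-hand side is less than $1$. Condition on $\bx_0$, and let $\rho=k/N$ and $m_N=1-2\rho$. Every $\by$ at distance $k$ from $\bx_0$ can be written as
\begin{equation}\label{eq:decomp}
\frac{\by}{\sqrt N}=m_N\frac{\bx_0}{\sqrt N}+\sqrt{1-m_N^2}\;\bu_{\by}\,,
\end{equation}
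where $\bu_{\by}$ is a unit vector orthogonal to $\bx_0$. Let $\cU$ be the set of these $\binom Nk$ unit vectors, and define $W$ by Eq.~\eqref{eq:W}. If $\bu_{\by}$ is counted by $W$, then for large $N$ and all $a$,
\begin{equation}
|\langle\bg_a,\by\rangle|/\sqrt N\le|m_N|\kappa_0+t\le\kappa\,.
\end{equation}
Hence $Z(\bx_0,\kappa,r)\ge W$. Moreover, $W$ depends only on the projections of the rows onto $\bx_0^\perp$, which are independent of the variables $\langle\bg_a,\bx_0\rangle$. Its law is thus unaffected by the planting, and Eq.~\eqref{eq:moments} applies.

Let $\by,\by'$ be independent uniform points at distance $k$ from $\bx_0$, and let $H$ be the number of coordinates where both differ from $\bx_0$. Then $\langle\by,\by'\rangle=N-4k+4H$, so
\begin{equation}
q=\langle\bu_{\by},\bu_{\by'}\rangle=\frac{\langle\by,\by'\rangle/N-m_N^2}{1-m_N^2}=\frac{H-k\rho}{k(1-\rho)}\,.
\end{equation}
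Given $\by$, the variable $H$ is the sum of $k$ values sampled without replacement from a population in $\{0,1\}$ with mean $\rho$. For such a sum, Hoeffding's inequality \cite[Sections~4 and~6]{Hoe} states that
\begin{equation}\label{eq:hoeffding}
\E e^{\lambda(H-k\rho)}\le e^{k\lambda^2/8}\qquad\text{for all }\lambda\in\R\,.
\end{equation}
We can therefore apply Lemma~\ref{lem:overlap} with $n=4k(1-\rho)^2$ and $\varepsilon=p(t)\le1/4$, for which $\gamma\to\beta/(r(1-r)^2)<1/4$ as $N\to\infty$. Together with Eqs.~\eqref{eq:moments} and~\eqref{eq:pair}, it gives $\E W^2\le(1+\gamma)(\E W)^2$. By Chebyshev's inequality, $\Ppl(A)\le\P(W<\E W/2)\le4\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t$, $\beta$ and $A$ be as in Theorem~\ref{thm:planted}. Since $t/3\le p(t)\le1/4$ and $\kappa\le1/2$, we have $\alpha\le\beta\le c_m\,\alpha\log(1/\kappa)$ for a constant $c_m$. It suffices to bound the left-hand side of Eq.~\eqref{eq:main} by $O_m(\sqrt\beta)$. Both quantities compared there lie in $[\delta,\delta+1]$, so we may assume $\beta\le\alpha_0$.

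Put $b=\max\{h(m),\delta\}$ and $X=\max\{N^{-1}\log Z(\bx_0,\kappa,r),\delta\}$. We always have $b-1\le X\le b+o_N(1)$, because $X\ge\delta$ and $Z(\bx_0,\kappa,r)\le\binom Nk$. Outside $A$ we have $X\ge b-\beta-o_N(1)$. These error terms are deterministic, so
\begin{equation}
b-\beta-\Prd(A)-o_N(1)\le\phi_{N,\delta}(r)\le b+o_N(1)\,.
\end{equation}
Next, $|\xi|\le t$ implies $|m\xi_0+\sqrt{1-m^2}\,\xi|\le\kappa$. Hence $\log p(t)\le\varphi_1(m)\le0$, and
\begin{equation}
b-\beta\le\max\big\{h(m)+\alpha\varphi_1(m)\,,\,\delta\big\}\le b\,.
\end{equation}
By Lemma~\ref{lem:transfer} and Theorem~\ref{thm:planted}, the left-hand side of Eq.~\eqref{eq:main} is therefore at most
\begin{equation*}
\beta+\limsup_{N\to\infty}\Prd(A)\le\beta+140\sqrt{\frac{\beta}{r(1-r)^2}}+20\sqrt\alpha=O_m\big(\sqrt\beta\big)\,.\qedhere
\end{equation*}
\end{proof}

It remains to prove the variance bound of Section~\ref{sec:planted}.

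\begin{proof}[Proof of Lemma~\ref{lem:cube}]
Take $\cU=\{-1,+1\}^N/\sqrt N$ and $t=\kappa_0$, so that $W=T$. The overlap $q$ is an average of $N$ independent signs, hence $\E e^{\lambda q}\le e^{\lambda^2/(2N)}$. We split the expectation in Eq.~\eqref{eq:moments} according to whether $s\ge\alpha^3$. Where this holds, we use Eq.~\eqref{eq:pair} and Lemma~\ref{lem:overlap} with $n=N$ and $\varepsilon=\alpha^3$, for which $\gamma\le12\alpha\log(1/\alpha)\le\sqrt\alpha$. We obtain
\begin{equation}\label{eq:split}
\E T^2\le(1+\sqrt\alpha)\Lambda^2+\Lambda\sum_{d\,:\,s_d<\alpha^3}\binom Nd\,\pi_t(1-2d/N)^M\,,\qquad s_d=\frac{2\sqrt{d(N-d)}}{N}\,.
\end{equation}
We must show that the sum is at most $3$.

We first claim that $\pi_t(q)\le1-s/100$. By symmetry we may take $q\ge0$ and condition on $0\le\xi\le t$. As $t\le1$, the event $\xi\ge(1-s)t$ then has probability at least $se^{-1/2}\ge s/2$. The independent event $\xi'>2$ has probability at least $1/50$. If $s>0$ and both events occur, then $q\ge1-s$ gives $q\xi+s\xi'>(1-s)^2t+2s\ge t$. This proves the claim.

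The sum in Eq.~\eqref{eq:split} is symmetric under $d\mapsto N-d$, and the terms $d=0$ and $d=N$ contribute $2$. For a term with $1\le d\le N/2$, put $z=d/N$, so that $\sqrt z\le s_d<\alpha^3$. Using $\log(e/z)\le4z^{-1/4}$ and $M\ge\alpha N/2$, we find
\begin{equation}
\binom Nd\le(e/z)^d\le e^{4Nz^{3/4}}\le e^{4\alpha^{3/2}\sqrt{Nd}}\,,\qquad
\pi_t(1-2z)^M\le e^{-M\sqrt z/100}\le e^{-\alpha\sqrt{Nd}/200}\,.
\end{equation}
Since $4\sqrt\alpha\le1/400$, the term is at most $e^{-\alpha\sqrt N/400}$. The whole sum is thus at most $2+Ne^{-\alpha\sqrt N/400}$, which is less than $3$ for large $N$.
\end{proof}

\section{Conclusion and discussion}
\label{sec:conclusion}

The local entropy formula of~\cite{BEKZ} holds without their concentration assumption, and it follows from variance bounds alone. We have bypassed that assumption and make no claim about its validity.

For fixed $m$, the term $\alpha\varphi_1(m)$ vanishes in the limit~\eqref{eq:limit}, so that statement does not distinguish it from zero. Our estimates do identify this term in probability. Let $t$ and $\beta$ be as in Theorem~\ref{thm:planted}, and let $t'=\kappa/\sqrt{1-m^2}$. Since centered intervals have the largest Gaussian measure, $\varphi_1(m)\le\log p(t')$. For the same reason, Eq.~\eqref{eq:decomp} shows that the planted expectation of $Z(\bx_0,\kappa,r)$ is at most $\binom Nkp(t')^Me^{o(N)}$. We combine Markov's inequality with Theorem~\ref{thm:planted} and Lemma~\ref{lem:transfer}, and use $p(t')/p(t)\le t'/t$. For $\alpha\le\alpha_0$, this gives
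\begin{equation}
\Big|\frac1N\log Z(\bx_0,\kappa,r)-h(m)-\alpha\varphi_1(m)\Big|\le\alpha\log(t'/t)+o_N(1)
\end{equation}
with $\Prd$-probability at least $1-O_m(\sqrt\beta)-o_N(1)$. The ratio $t'/t$ depends only on $m$, whereas $\varphi_1(m)=\log\kappa+O_m(1)$. The error is thus of smaller order than $\alpha\varphi_1(m)$ as $\kappa\to0$.

Like \cite[Theorem~1]{BEKZ}, our result concerns a fixed overlap $m$. The energetic and entropic thresholds computed heuristically in~\cite{BEKZ} arise at the scale $1-m\asymp\alpha/\log(1/\alpha)$, where the entropy itself is of order $\alpha$. Neither theorem resolves that scale, which would require a finer estimate than Lemma~\ref{lem:overlap}.

\end{document}
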